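\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\davg}{d_{\rm avg}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\pin}{\lVert\pi\rVert_2}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\CM}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wt}{\widetilde}

\title{Why is it hard to count the nodes of a graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanade, Mallmann-Trenn and Verdugo (2017) showed that estimating the number of nodes of an undirected graph takes $\Omega(1/\pin+\davg)$ queries, where $\pi$ is the stationary distribution and $\davg$ is the average degree. Their bound applies to every connected graph when the algorithm samples from $\pi$, and to every graphical degree sequence of minimum degree at least three when the algorithm crawls.

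We prove both statements by one short counting argument. It folds the runs of an algorithm on a larger graph onto its runs on the given graph, and compares their probabilities by the inequality $j/(jD-b)\le 1/(D-b)$. It uses no coupling, no approximation of a crawl by independent samples, and no result on the connectivity of random graphs. The constants are explicit, and the algorithm may mix sampling with crawling.
\end{abstract}

\section{Introduction}

A user of a large network typically sees it one node at a time, through an interface that limits the number of requests. Even the size of the network must then be inferred. There are two obstacles. An observer who has not yet met any node twice has little evidence to separate the network from one that is twice as large and has the same proportions of degrees. Also, a dense network can conceal many nodes of small degree, because few of its edges lead to them.

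These obstacles cost about $1/\pin$ and $\davg$ queries respectively. This is fairly easy to prove when the observed nodes are independent samples. A crawler, however, chooses its queries adaptively and receives dependent answers. This note gives a proof in which the dependence is harmless: it only removes options from the oracle, and the inequality we need stays true when options are removed.

\subsection{Related Work}

Katzir, Liberty, Somekh and Cosma~\cite{KLSC} estimate the number of nodes from $O(1/\pin+\davg)$ stationary samples. The main result of Kanade, Mallmann-Trenn and Verdugo~\cite{KMV} is the matching lower bound, for sampling (their Theorem~3.5) and for crawling (their Theorem~3.8). Their paper also has separate results on directed graphs and on conductance, which we do not revisit.

Their proof has three stages. First, two couplings compare samples from $G$ with samples from $G$ joined to a copy of itself, and from $G$ joined to a cubic expander. Next, a third coupling shows that a crawl of the configuration model resembles independent sampling for $O(\sqrt D)$ steps, where $D$ is the sum of the degrees. This stage uses an oracle with side information, a restriction to algorithms that make no redundant query, a stopping time, and a total variation estimate at each step. Last, the couplings are composed, and the stopping time is controlled by appealing to the connectivity, with high probability, of the configuration model with minimum degree at least three.

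We know of no other proof of these two theorems. Ben-Hamou, Oliveira and Peres~\cite{BOP} and Chierichetti and Haddadan~\cite{CH} give lower bounds that involve the relaxation or mixing time. These concern specially constructed graphs and not every degree sequence. For the related task of estimating a sum from weighted samples, Beretta and T\v{e}tek~\cite{BT} and Bhattacharya, Mondal and Pradhan~\cite{BMP} prove lower bounds by showing that a likelihood ratio is concentrated. Their models have no neighbour queries.

Several of our ingredients are borrowed. The two ways of enlarging a graph, copying it and padding it with nodes of small degree, come from~\cite{KMV}, as does the use of the birthday bound. Generating a random graph while answering queries about it is standard~\cite{GR,KMV}. Bounding a distinguishing advantage by a pointwise inequality on good outcomes, plus the probability of a bad outcome, is the pattern of Patarin's H-coefficient technique~\cite{Pat,JN}. Projecting an execution from a large network to a small one is in the spirit of Angluin's covering argument~\cite{Ang}.

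\subsection{Our contributions}

Our contribution is the proof. We treat a sample and a neighbour query as the same operation, namely drawing a uniformly random half-edge from those currently allowed. One counting lemma (Lemma~\ref{lem:fold}) then replaces all three couplings, and a union bound (Lemma~\ref{lem:bad}) completes the argument. With $\Lambda=1/\pin+\davg$, this gives the following.

\begin{itemize}
\item (Theorem~\ref{thm:stat}) For every connected graph on $n\ge2$ nodes there is a connected graph on $2n$ nodes such that telling the two apart with probability $2/3$ takes at least $\Lambda/60$ stationary samples.
\item (Theorem~\ref{thm:crawl}) For every graphical sequence of length $n$ and minimum degree at least three there is such a sequence of length $2n$ for which telling the two configuration models apart with probability $2/3$ takes at least $\Lambda/60$ queries to the neighbour oracle.
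\end{itemize}

\subsection{Discussion}

The original argument for sampling alone is already short. The main saving is that crawling now needs no additional argument, so the second and third stages described above disappear. The proof also covers trees, which the lemmas of~\cite{KMV} exclude by assuming at least $n$ edges.

We allow the larger graph to have $kn$ nodes for any integer $k\ge2$, which takes no extra work. The reader may keep $k=2$ in mind. The case $k=3$ repairs a small slip in the accuracy constant stated in~\cite{KMV}; see Remark~\ref{rem:half}.

\section{Model and Preliminaries}

\noindent{\it Graphs.} Throughout, $G$ is a simple undirected graph on $n$ nodes, none of them isolated. Its degree sequence is $\vd=(d_v)$, and
\[
D=\sum_v d_v,\qquad \davg=\frac Dn,\qquad \pi(v)=\frac{d_v}{D},\qquad \Lambda=\frac1{\pin}+\davg .
\]
Note that $\Lambda\le\sqrt n+n\le 2n$. A sequence is \emph{graphical} if some simple graph has it as its degree sequence.

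\medskip\noindent{\it The configuration model~\cite{Bol}.} Node $v$ owns the \emph{stubs} $(v,1),\dots,(v,d_v)$. A uniformly random perfect matching of the $D$ stubs defines a multigraph $H\sim\CM(\vd)$, in which the $i$th neighbour of $v$ is the owner of the stub matched to $(v,i)$.

\subsection{Query Model}\label{sec:model}

We use the two undirected oracles of~\cite{KMV}. An oracle \emph{reports} a node by giving its label and degree, where labels $1,2,\dots$ are assigned in order of first appearance. On each query, the stationary oracle $\Or^\pi(G)$ reports an independent sample from $\pi$. The neighbour oracle $\Or(H)$ answers its first query with a seed node. After that, given a label it has issued and an index $i$, it reports the $i$th neighbour of that node. Invalid queries receive $\mathsf{null}$. The oracle is free to choose the seed, and as in~\cite{KMV} we let it draw the seed from $\pi$.

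Both are special cases of one oracle, $\Or^*(G)$, which generates $H\sim\CM(\vd)$ and accepts sample queries and neighbour queries about $H$ in any order. An algorithm that only samples sees exactly $\Or^\pi(G)$, since $H$ and $G$ have the same degrees. An algorithm that samples once and then crawls sees exactly $\Or(H)$.

Given some pairs of a uniform perfect matching, the remaining pairs form a uniform perfect matching of the remaining stubs. So $\Or^*(G)$ may start with no stubs matched and act as follows.
\begin{itemize}
\item On a sample query, it draws a uniform stub and reports its owner.
\item On a neighbour query at an unmatched stub, it draws a uniform stub among the other unmatched ones, matches the two, and reports the owner of the drawn stub.
\item On a query at a matched stub, or an invalid query, the answer is already determined and nothing is drawn.
\end{itemize}

Consider a deterministic algorithm making at most $q$ queries. Its execution is determined by the list $(s_1,\dots,s_r)$ of all stubs drawn, where $r\le q$. We call this list a \emph{run}. The nodes reported in a run are exactly the owners of its stubs. The probability of the run is
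\begin{equation}\label{eq:run}
\prod_{t=1}^r\frac1{D-b_t},
\end{equation}
where $b_t$ is the number of stubs excluded from the $t$th draw. Thus $b_t=0$ for a sample, and $b_t=2e+1$ for a neighbour query made when $e$ pairs have been matched. In both cases $b_t<2q$.

\section{Undirected graphs}

Fix an integer $k\ge2$ and a node $u$ of minimum degree in $G$. For $j\in\{1,k\}$, build a graph $\wt G$ on $kn$ nodes as follows.
\begin{quote}
Take $j$ disjoint copies of $G$ and $(k-j)n$ extra nodes. Let $B$ consist of the extra nodes and the $j$ copies of $u$. Arrange $B$ in a circle, and join each pair of distinct nodes that are at most two places apart.
\end{quote}
The graph $\wt G$ is simple, has no isolated node, and is connected if $G$ is. Degrees outside $B$ are unchanged. Each node of $B$ gains at most four neighbours, and exactly four if $|B|\ge5$. If $G$ has minimum degree at least three then so does $\wt G$, because extra nodes occur only when $j=1$, and then $|B|\ge n+1\ge5$. Write $\wt D$ and $\wt\pi$ for the degree sum and stationary distribution of $\wt G$. We have $\wt D\ge jD$ and $\wt D\ge 2n$.

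\subsection{Folding a Run}

Fix a possibly randomised algorithm making at most $q$ queries. Let $\PP$ and $\wt\PP$ denote probabilities when its oracle is $\Or^*(G)$ and $\Or^*(\wt G)$ respectively. Call a run on $\wt G$ \emph{bad} if it reports a node of $B$ or two different copies of one node of $G$, and \emph{good} otherwise. Let $\beta=\wt\PP[\text{the run is bad}]$.

\begin{lemma}\label{lem:fold}
For every set $A$ of outputs, $\wt\PP[\text{output}\in A]\le\PP[\text{output}\in A]+\beta$.
\end{lemma}

\begin{proof}
By averaging over its coins, we may assume that the algorithm is deterministic. \emph{Fold} a good run by replacing each stub $(x,i)$ with $(v,i)$, where $x$ is a copy of $v$. On the nodes reported in a good run, the map $x\mapsto v$ is injective and preserves degrees, so it only renames these nodes and their stubs. In particular, at each step one of their stubs is excluded exactly when its image is. The result is therefore a run on $G$ with the same queries, answers and output, and the same numbers $b_t$.

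Each stub of $G$ has at most $j$ preimages, so at most $j^r$ good runs fold to a given run of length $r$ on $G$. By~\eqref{eq:run} and $\wt D\ge jD$, their total probability is at most
\[
\prod_{t=1}^r\frac{j}{jD-b_t}\;\le\;\prod_{t=1}^r\frac1{D-b_t},
\]
and the right side is the probability of that run on $G$. Summing over the runs on $G$ with output in $A$ gives $\wt\PP[\text{output}\in A\text{ and the run is good}]\le\PP[\text{output}\in A]$.
\end{proof}

\begin{lemma}\label{lem:bad}
For a choice of $j\in\{1,k\}$ that depends only on $G$ and $k$, we have $\beta\le 10kq/\Lambda$.
\end{lemma}

\begin{proof}
Assume $q\le n/2$, since otherwise the bound exceeds $1$. Then $b_t<n\le\wt D/2$. So, whatever happened earlier, a draw lands on a given node $x$ with probability at most $2\wt\pi(x)$.

If $j=1$, a run is bad only if some draw lands in $B$. The degrees in $B$ sum to at most $d_u+4+4(k-1)n\le4kn$, so
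\[
\beta\le 2q\,\wt\pi(B)\le 2q\cdot\frac{4kn}{D}=\frac{8kq}{\davg}.
\]

If $j=k$, then $\wt\pi(B)\le(d_u+4)/D\le5\pi(u)\le5\pin^2$, where the last step holds because $u$ minimises $\pi$. Each copy of a node $v\ne u$ has $\wt\pi$-mass at most $\pi(v)/k$. A union bound over single draws and over pairs of draws gives
\[
\beta\le 10q\pin^2+\binom q2\,k(k-1)\sum_{v\neq u}\Bigl(\frac{2\pi(v)}k\Bigr)^2\le12q^2\pin^2 ,
\]
and hence $\beta\le\sqrt\beta\le4q\pin$.

Take $j=1$ if $8k/\davg\le4\pin$, and $j=k$ otherwise. Then $\beta$ satisfies both bounds, so
$\beta\Lambda=\beta/\pin+\beta\davg\le4q+8kq\le10kq$.
\end{proof}

From now on, $\wt G$ is built with this choice of $j$. The two lemmas say that for every set $A$ of outputs,
\begin{equation}\label{eq:main}
\PP[\text{output}\notin A]+\wt\PP[\text{output}\in A]\le1+\frac{10kq}{\Lambda}.
\end{equation}
Both lower bounds are instances of this inequality.

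\subsection{Lower Bounds in the Stationary Query Model}

Suppose that an algorithm is given one of several oracles, chosen uniformly at random, and let $n^*$ be the number of nodes behind that oracle. The task of \emph{distinguishing} is to name the oracle. The task of \emph{estimating} is to output $\hat n$ with $|\hat n-n^*|<\frac{k-1}{k+1}\,n^*$.

\begin{theorem}\label{thm:stat}
Let $G$ be a connected graph on $n\ge2$ nodes, and let $k\ge2$ be an integer. There is a connected graph $\wt G$ on $kn$ nodes such that the following hold for either task and every algorithm making at most $q$ queries.
\begin{enumerate}
\item[(i)] Given $\Or^\pi(G)$ or $\Or^\pi(\wt G)$, the algorithm succeeds with probability at most $\frac12+\frac{5kq}{\Lambda}$. So success probability $2/3$ requires
\[
q\ge\frac1{30k}\Bigl(\frac1{\pin}+\davg\Bigr).
\]
\item[(ii)] Given $\Or^\pi(G)$, $\Or^\pi(\wt G)$ or $\Or^\pi(\bar G)$, where $\bar G$ is any connected graph on $kn$ nodes, success probability $3/4$ requires $q\ge\Lambda/(40k)$.
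\end{enumerate}
\end{theorem}

\begin{proof}
View the algorithm as one that makes only sample queries to $\Or^*$. Let $A$ be the set of outputs that are correct for $\wt G$. None of them is correct for $G$. This is clear for distinguishing. For estimating, a correct output is above $2kn/(k+1)$ for $\wt G$ and below it for $G$. By~\eqref{eq:main}, the success probabilities on $G$ and $\wt G$ therefore sum to at most $1+10kq/\Lambda$, which proves~(i). With a third oracle, the success probability is at most $(2+10kq/\Lambda)/3$, which proves~(ii).
\end{proof}

\begin{remark}\label{rem:half}
Part~(ii) with $k=2$ gives Theorem~3.5 of~\cite{KMV}. The consequence for estimation is stated there with error $n^*/2$ and sizes $n$ and $2n$. That combination cannot hold as written, since the constant output $5n/4$ is then correct for both sizes. Theorem~\ref{thm:stat} proves both natural corrections: error $n^*/3$ with sizes $n$ and $2n$, and error $n^*/2$ with sizes $n$ and $3n$. Either one covers the $0.1$-accurate estimates discussed in the introduction of~\cite{KMV}.
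\end{remark}

\subsection{Lower Bounds in the Neighbour Query Model}

The case $k=2$ of the next theorem gives Theorem~3.8 of~\cite{KMV}.

\begin{theorem}\label{thm:crawl}
Let $\vd$ be a graphical sequence of length $n$ with all entries at least $3$, and let $k\ge2$ be an integer. There is a graphical sequence $\wt\vd$ of length $kn$, also with all entries at least $3$, with the following property. Let $H\sim\CM(\vd)$ and $\wt H\sim\CM(\wt\vd)$. An algorithm that is given $\Or(H)$ or $\Or(\wt H)$ with equal probability, and makes at most $q$ queries, succeeds at either task with probability at most $\frac12+\frac{5kq}{\Lambda}$. So success probability $2/3$ requires
\[
q\ge\frac1{30k}\Bigl(\frac1{\pin}+\davg\Bigr).
\]
This remains true if the algorithm may also request stationary samples.
\end{theorem}

\begin{proof}
Let $G$ be a simple graph with degree sequence $\vd$, and let $\wt\vd$ be the degree sequence of $\wt G$. It is graphical and its entries are at least $3$, as noted after the construction. The algorithm is interacting with $\Or^*(G)$ or $\Or^*(\wt G)$, so~\eqref{eq:main} applies with the same set $A$ as in the previous proof.
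\end{proof}

\end{document}
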